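\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HALT}{\mathsf{HALT}}
\newcommand{\rfd}{\mathrm{rfd}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

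\title[The full Adian--Rabin theorem for quantum automorphism groups]{The full Adian--Rabin theorem for quantum automorphism groups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which properties of the quantum automorphism group of a graph can be decided by an algorithm? Van Dobben de Bruyn and Slofstra showed that a Markov property is undecidable if it has a cocommutative negative witness, and asked whether cocommutativity is needed. We show that it is not: every Markov property is RE-hard, even if the finite-dimensional representation theory is known in advance. In particular, it is undecidable whether the quantum automorphism group of a graph is cocommutative. We also prove that, unlike for groups, there is no universal negative witness. Finally, we show that the Adian--Rabin theorem is false for general finitely presented compact quantum groups, and characterize the negative witnesses for which it holds.
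\end{abstract}

\maketitle

\section{Introduction}

Every finite graph $X$ has a quantum automorphism group $\Qut(X)$. This is a compact quantum group, which we identify with its Hopf $*$-algebra. Its abelianization is the algebra of functions on $\Aut(X)$, and so can be computed from $X$. The algebra $\Qut(X)$ itself is given by a finite presentation, and experience with groups suggests that much less can be computed about it.

For finitely presented groups, the basic result of this kind is the theorem of Adian and Rabin \cite{Adian,Rabin} that no Markov property is decidable. The definition carries over directly. Let $(P)$ be an isomorphism-invariant property of quantum automorphism groups of graphs. We call $(P)$ a \emph{Markov property} if there are graphs $Y_+$ and $Y_-$, the \emph{positive} and \emph{negative witnesses}, such that $\Qut(Y_+)$ has $(P)$, and no $\Qut(X)$ containing $\Qut(Y_-)$ as a Hopf $*$-subalgebra has $(P)$. Van Dobben de Bruyn and Slofstra \cite[Theorem~1.1]{DS} recently proved that such a property is undecidable, provided that $\Qut(Y_-)$ is cocommutative, that is, a group algebra. They asked whether this proviso can be removed.

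Our main result removes it. Let $\HALT \subseteq \{0,1\}^*$ be the halting set of a universal Turing machine. For a compact quantum group $B$, let $B_\rfd$ be the quotient of $B$ by the common kernel of its finite-dimensional $*$-representations.

\begin{theorem}\label{thm:main}
For any two graphs $Y_+$ and $Y_-$, there is a computable map $w \mapsto X_w$ from bit strings to connected graphs such that
\begin{enumerate}[(a)]
\item if $w \in \HALT$, then $\Qut(X_w) \cong \Qut(Y_+)$,
\item if $w \notin \HALT$, then $\Qut(Y_-)$ is a Hopf $*$-subalgebra of $\Qut(X_w)$, and
\item $\Qut(X_w)_\rfd \cong \Qut(Y_+)_\rfd$ for all $w$.
\end{enumerate}
Consequently, every Markov property of quantum automorphism groups of graphs is undecidable (RE-hard).
\end{theorem}

By part (c), the problem stays hard if we are promised that $\Qut(X)$ has the same finite-dimensional representations as $\Qut(Y_+)$, and in particular that $\Aut(X) \cong \Aut(Y_+)$. Being cocommutative is a Markov property, so Theorem~\ref{thm:main} also settles its decidability, which was left open in \cite{DS}. Another consequence is that no quantum automorphism group can be recognized: for every fixed $Y$, it is undecidable whether $\Qut(X) \cong \Qut(Y)$.

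The proof in \cite{DS} embeds the negative witness in the group algebra of a solution group, and this is only possible if the witness is cocommutative. We use solution groups as a switch instead. We keep the graph $Y_-$, and attach a coloured graph $G_y$ to each of its vertices $y$. If $w \in \HALT$, then the graphs $G_y$ have trivial quantum automorphism groups and no two are quantum isomorphic, so they fix every vertex of $Y_-$. If $w \notin \HALT$, then they are all quantum isomorphic, and every quantum automorphism of $Y_-$ extends to the larger graph after enlarging the Hilbert space. No information about $\Qut(Y_-)$ is used.

This argument builds on several earlier ideas. The switch is made from the Adian--Rabin construction for solution groups in \cite{DS}, together with Slofstra's undecidability theorems \cite{Slofstra-closed,Slofstra-Tsirelson}. The graphs $G_y$ are the linear system graphs of \cite{Atserias,RS}, in the form given by van Dobben de Bruyn, Roberson, and Schmidt \cite{DRS}, whose decolouring theorem we also use. Placing a graph at each vertex of another graph is the standard way to produce free wreath products \cite{Bichon,BB}. The inhomogeneous version in \cite{wreath} treats disjoint unions of graphs which are pairwise either isomorphic or not quantum isomorphic, whereas we need exactly the remaining case. The observation that the union of two quantum isomorphic asymmetric graphs has quantum symmetry is due to Weber \cite[Problem~3.11]{Weber}, and such pairs were first constructed in \cite{DRS}. Related undecidability results for gadgets appear in \cite{CMY,CDZ}.

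The finite-dimensional representations of $\Qut(X)$ make up Voigt's discrete quantum automorphism group \cite{Voigt}, and it is undecidable whether there is a non-trivial one \cite[Theorem~1.2]{DS}. The same graphs extend this to all Markov properties.

\begin{theorem}\label{thm:rfd}
Let $(P)$ be an isomorphism-invariant property of the quantum groups $\Qut(X)_\rfd$. Suppose that there are graphs $Y_\pm$ such that $\Qut(Y_+)_\rfd$ has $(P)$, and $\Qut(Y_-)_\rfd$ is not a Hopf $*$-subalgebra of any $\Qut(X)_\rfd$ with $(P)$. Then it is undecidable, given a graph $X$, whether $\Qut(X)_\rfd$ has $(P)$.
\end{theorem}

There are two natural ways in which one might hope to strengthen Theorem~\ref{thm:main}, and we show that both fail. First, some finitely presented group contains all the others \cite{Higman}, so for groups a single negative witness serves for every Markov property. Likewise, a single graph serves for all the properties covered by \cite[Theorem~1.1]{DS}; see Section~\ref{sec:qut}. Without cocommutativity there is no such graph.

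\begin{theorem}\label{thm:small}
Let $B$ be a compact quantum group generated as an algebra by the entries of an $N$-dimensional corepresentation. Then every Hopf $*$-subalgebra $C \neq \C$ of $B$ has a non-trivial irreducible corepresentation of dimension at most $N^2$. In particular, if $X$ has $N$ vertices and $n \geq N^2+3$, then $\Qut(K_n)$ is not a Hopf $*$-subalgebra of $\Qut(X)$.
\end{theorem}

Second, one can ask for an Adian--Rabin theorem for all finitely presented compact quantum groups. This question is raised in \cite[Section~3]{DS}, where the case of a cocommutative negative witness is proved. Call a compact quantum group \emph{perfect} if its abelianization is $\C$. Let $\K \subseteq \C$ be a computable subfield on which complex conjugation is a computable automorphism, for example $\K = \Q$.

\begin{theorem}\label{thm:cqg}
For a compact quantum group $B_-$ finitely presented over $\K$, the following are equivalent:
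\begin{enumerate}[(i)]
\item Every property of compact quantum groups which has $B_-$ as a negative witness, and has a positive witness finitely presented over $\K$, is undecidable for compact quantum groups finitely presented over $\K$.
\item $B_-$ is a Hopf $*$-subalgebra of a perfect compact quantum group finitely presented over $\K$.
\end{enumerate}
These conditions hold if $B_-$ is a quantum permutation group defined by finitely many relations over $\K$. They fail if $B_-$ is not of Kac type. In particular, being perfect is a decidable Markov property of compact quantum groups finitely presented over $\K$.
\end{theorem}

We have not been able to decide whether (ii) holds for every $B_-$ of Kac type.

\section{Solution groups}\label{sec:sol}

In this section, we build the linear systems which act as the switch. Representations of groups are unitary, and representations of $*$-algebras are unital $*$-representations by bounded operators. We allow the zero Hilbert space.

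\begin{definition}
Let $M$ be a matrix over $\Z_2$, and let $S_i = \{j : M_{ij} = 1\}$. An \emph{operator solution} of $Mx = b$ on a Hilbert space $\cH$ is a family of self-adjoint unitaries $T_j$, one for each column, such that for every row $i$ the operators $T_j$, $j \in S_i$, commute and $\prod_{j \in S_i} T_j = (-1)^{b_i}$. The \emph{solution group} $\Gamma(M)$ has generators $x_j$, and relations saying that $x_j^2 = 1$, and that for every row $i$ the elements $x_j$, $j \in S_i$, commute and have product $1$.
\end{definition}

Thus the operator solutions of $Mx = 0$ are the representations of $\Gamma(M)$. We quote two results. The first is the Adian--Rabin construction for solution groups.

\begin{theorem}[{\cite[Theorem~2.3]{DS}}]\label{thm:DS}
There is a computable map $A \mapsto \widetilde{A}$ on matrices over $\Z_2$ such that
\begin{enumerate}[(a)]
\item there is a homomorphism $\Gamma(A) \to \Gamma(\widetilde{A})$ sending $x_1 \mapsto x_1$, which is injective if $x_1 \neq 1$ in $\Gamma(A)$,
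\item if $x_1$ is non-trivial in a finite quotient of $\Gamma(A)$, then it is non-trivial in a finite quotient of $\Gamma(\widetilde{A})$, and
\item $\Gamma(\widetilde{A})$ is normally generated by $x_1$.
\end{enumerate}
\end{theorem}

The second is due to Slofstra. Part (a) combines \cite[Corollaries~3.2 and~3.3]{Slofstra-Tsirelson}, and part (b) is \cite[Corollary~1.4]{Slofstra-closed}. The homogeneous forms below are derived in the proofs of \cite[Theorem~4.10 and Corollary~2.13]{DS}.

\begin{theorem}\label{thm:slofstra}
\leavevmode
\begin{enumerate}[(a)]
\item There is a computable map $w \mapsto A_w$ such that $x_1 = 1$ in $\Gamma(A_w)$ if and only if $w \in \HALT$, and such that $x_1$ is trivial in every finite-dimensional representation of every $\Gamma(A_w)$.
\item It is undecidable, given $A$, whether $x_1$ is non-trivial in some finite-dimensional representation of $\Gamma(A)$.
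\end{enumerate}
\end{theorem}

Put $L_w = \widetilde{A_w}$. The two theorems give the following immediately.

\begin{corollary}\label{cor:Lw}
If $w \in \HALT$, then $\Gamma(L_w)$ is trivial. If $w \notin \HALT$, then $x_1 \neq 1$ in $\Gamma(L_w)$. In both cases, all finite-dimensional representations of $\Gamma(L_w)$ are trivial.
\end{corollary}

A non-trivial involution can always be represented with either sign.

\begin{lemma}\label{lem:sign}
Let $\varphi : \Gamma(L) \to Q$ be a group homomorphism with $\varphi(x_1) \neq 1$. Then there are representations $\pi_+$ and $\pi_-$ of $\Gamma(L)$ on $\ell^2(Q)$ with $\pi_-(x_1) = -\pi_+(x_1)$.
\end{lemma}
\begin{proof}
Let $\pi_+$ be the composition of $\varphi$ with the left regular representation. Left multiplication by $\varphi(x_1)$ is an involution of $Q$ without fixed points, so there is a function $f : Q \to \{\pm 1\}$ with $f(\varphi(x_1)q) = -f(q)$ for all $q$. Multiplication by $f$ is a self-adjoint unitary $m_f$ which anticommutes with $\pi_+(x_1)$. Take $\pi_- = m_f \pi_+(\cdot) m_f$.
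\end{proof}

\begin{construction}\label{con:system}
Let $L$ be a matrix over $\Z_2$ and let $V$ be a finite set. For each $z \in V$, take two copies of the system $Lx = 0$, in disjoint sets of variables $x^{z,1}$ and $x^{z,2}$, and add the equation
\[
x^{z,1}_1 + x^{z,2}_1 = c_z .
\]
Let $M$ be the coefficient matrix of the union of these systems over all $z \in V$. For $y \in V$, let $b_y$ be the right-hand side obtained by setting $c_y = 1$ and $c_z = 0$ for $z \neq y$.
\end{construction}

\begin{lemma}\label{lem:switch}
Let $y,y' \in V$.
\begin{enumerate}[(a)]
\item Suppose that $\cH \neq 0$ and all representations of $\Gamma(L)$ on $\cH$ are trivial. If $(T_j)$ is an operator solution of $Mx = b_y + b_{y'}$ on $\cH$, then $y = y'$ and $T_j = 1$ for all $j$.
\item If $\varphi : \Gamma(L) \to Q$ is a homomorphism with $\varphi(x_1) \neq 1$, then $Mx = b_y + b_{y'}$ has an operator solution on $\ell^2(Q)$.
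\end{enumerate}
\end{lemma}
\begin{proof}
An operator solution is the same as a family of representations $\pi_{z,1}, \pi_{z,2}$ of $\Gamma(L)$, $z \in V$, such that
\[
\pi_{z,2}(x_1) = \varepsilon_z \pi_{z,1}(x_1), \qquad \text{where } \varepsilon_z = (-1)^{\delta_{zy} + \delta_{zy'}}.
\]
In (a) all these representations are trivial, so $\varepsilon_y = 1$, and hence $y = y'$. For (b), use Lemma~\ref{lem:sign}. Take $\pi_{z,1} = \pi_+$, and take $\pi_{z,2}$ to be $\pi_+$ or $\pi_-$ according to the sign of $\varepsilon_z$.
\end{proof}

\section{Compact quantum groups}\label{sec:cqg}

This section contains background and the results which do not involve graphs. Only the background is needed for Theorems~\ref{thm:main} and~\ref{thm:rfd}.

A \emph{compact quantum group} is a Hopf $*$-algebra spanned by the entries of its finite-dimensional unitary corepresentations; this is equivalent to having a positive Haar state. The class is closed under Hopf $*$-subalgebras, quotients by Hopf $*$-ideals, and free products. We use the following standard facts about a compact quantum group $B$ \cite{DK,Timmermann,Woronowicz}.
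\begin{enumerate}[(F1)]
\item $B$ has a faithful representation, and is the canonical dense Hopf $*$-subalgebra of its universal $C^*$-algebra.
\item Finite-dimensional corepresentations of $B$ are completely reducible, have conjugates, and satisfy Frobenius reciprocity.
\item There are algebra homomorphisms $f,f' : B \to \C$ such that the antipode satisfies $S^2 = (f \otimes \id \otimes f')(\Delta \otimes \id)\Delta$.
\end{enumerate}
We say that $B$ is of \emph{Kac type} if $S^2 = \id$. The abelianization $B_\ab$ is a Hopf $*$-algebra quotient of $B$, and so is $B_\rfd$ \cite{Chirvasitu}.

The quantum symmetric group $\bS_n^+$ is $\Qut(K_n)$, and its quotients by Hopf $*$-ideals are the \emph{quantum permutation groups}. For $n \geq 4$, the dimensions of the irreducible corepresentations of $\bS_n^+$ are given by $d_0 = 1$, $d_1 = n-1$, and $d_{k+1} = (n-2)d_k - d_{k-1}$ \cite{Banica}. So every non-trivial one has dimension at least $n-1$.

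\begin{proof}[Proof of Theorem~\ref{thm:small}]
We write tensor products of corepresentations by juxtaposition, and $d(\cdot)$ for the vector space dimension. Let $y$ be the generating corepresentation, and let $\cC$ be the set of classes of irreducible corepresentations with entries in $C$. This set is closed under conjugates and irreducible summands of tensor products. Suppose for contradiction that $d(v) > N^2$ for all non-trivial $v \in \cC$.

We claim that for every $k \geq 0$, the corepresentation $y^k \overline{y^k}$ contains no non-trivial member of $\cC$. This is clear for $k = 0$. Assume it for $k$, and suppose that a non-trivial $v \in \cC$ is contained in $y^{k+1}\overline{y^{k+1}} \cong y^k e\, \overline{y^k}$, where $e = y\bar{y}$. Then $v \subseteq a e \bar{b}$ for some irreducible $a,b \subseteq y^k$.

All irreducible summands of $\bar{v}v$ belong to $\cC$, and by the inductive hypothesis the only member of $\cC$ in $b\bar{b}$ is the trivial one. The trivial corepresentation occurs exactly once in each of $\bar v v$ and $b \bar b$. Hence
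\[
\dim \End(vb) = \dim \Hom(\bar{v}v, b\bar{b}) = 1,
\]
so $vb$ is irreducible. Since $\Hom(vb, ae) \cong \Hom(v, ae\bar{b}) \neq 0$, we get $vb \subseteq ae$, and therefore
\[
d(v)d(b) \leq N^2 d(a).
\]
The same argument applied to $\bar{v} \subseteq b\bar{e}\bar{a}$ gives $d(v)d(a) \leq N^2 d(b)$. Multiplying the two inequalities, we find that $d(v) \leq N^2$. This contradiction proves the claim.

Since $C \neq \C$, there is a non-trivial $v \in \cC$. The entries of $y$ generate $B$, so $v \subseteq y^k$ for some $k$, and $v\bar{v} \subseteq y^k\overline{y^k}$. As $d(v) > 1$, the product $v\bar{v}$ contains a non-trivial member of $\cC$, contradicting the claim.

For the last statement, $\Qut(X)$ is generated by the entries of its fundamental corepresentation, which has dimension $N$. If $n \geq N^2+3$, then $n \geq 4$, and all non-trivial irreducible corepresentations of $\bS_n^+$ have dimension at least $n - 1 > N^2$.
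\end{proof}

We turn to Theorem~\ref{thm:cqg}. Following \cite{DS}, a compact quantum group is \emph{finitely presented over $\K$} if it comes with a finite presentation as a $*$-algebra and formulas for the coproducts of the generators, all with coefficients in $\K$. Positive and negative witnesses are defined as in the introduction, with $\Qut(X)$ replaced by an arbitrary compact quantum group. A \emph{Markov property} is one which has finitely presented witnesses of both kinds.

The next lemma is a version of the familiar wreath product trick from group theory, in which a conjugate copy is made to commute with the original.

\begin{lemma}\label{lem:collapse}
Let $B$ be a compact quantum group finitely presented over $\K$. There is a computable map $w \mapsto B_w$ to compact quantum groups finitely presented over $\K$, such that $B_w \cong B_\ab$ if $w \in \HALT$, and $B$ is a Hopf $*$-subalgebra of $B_w$ otherwise.
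\end{lemma}
\begin{proof}
Let $\Lambda = \Gamma(L_w)$ and $g = x_1$. Let $I$ be the ideal of $B * \C\Lambda$ generated by the commutators $[a, gbg] = agbg - gbga$ with $a,b \in B$, and put $B_w = (B * \C\Lambda)/I$. In Sweedler notation,
\begin{multline*}
\Delta([a,gbg]) = [a_{(1)}, gb_{(1)}g] \otimes a_{(2)} g b_{(2)} g \\
+ g b_{(1)} g a_{(1)} \otimes [a_{(2)}, g b_{(2)} g].
\end{multline*}
The counit vanishes on these commutators, and their span is preserved by $S$ and $*$. So $I$ is a Hopf $*$-ideal. To generate $I$, it suffices to let $a$ and $b$ range over the generators of $B$ and their adjoints. Hence $B_w$ has a finite presentation over $\K$ which is computable from $w$.

If $w \in \HALT$, then $\Lambda$ is trivial and $B_w = B_\ab$. Otherwise $g \neq 1$, and Lemma~\ref{lem:sign} gives representations $\pi_\pm$ on $\ell^2(\Lambda)$. Let $\rho$ be a faithful representation of $B$ on $\cH$, and let $F$ be the flip on $\cH \otimes \cH$. On $\cH \otimes \cH \otimes \ell^2(\Lambda)$, let $b \in B$ act by $\rho(b) \otimes 1 \otimes 1$, and let $\lambda \in \Lambda$ act by
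\[
\tfrac12(1+F) \otimes \pi_+(\lambda) + \tfrac12(1-F) \otimes \pi_-(\lambda).
\]
Then $g$ acts by $F \otimes \pi_+(g)$, so $gbg$ acts by $1 \otimes \rho(b) \otimes 1$. We obtain a representation of $B_w$ which is faithful on $B$. Thus $B \to B_w$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cqg}, except for quantum permutation groups]
Suppose that $B_- \subseteq B$ as in (ii), and let $(P)$ have witnesses $B_+$ and $B_-$. Apply Lemma~\ref{lem:collapse} to $B$, and consider $B_+ * B_w$. If $w \in \HALT$, then $B_w = \C$, so $B_+ * B_w \cong B_+$ has $(P)$. Otherwise $B_+ * B_w$ contains $B_-$ as a Hopf $*$-subalgebra, and does not have $(P)$. So $(P)$ is RE-hard, and (i) holds.

Next, observe that being perfect is decidable. From a presentation of $B$ over $\K$ we get a presentation of $B_\ab$ as a quotient of a commutative polynomial ring, with one variable for each generator and one for its adjoint, by finitely many polynomials over $\K$. A Gr\"obner basis computation determines whether this quotient is one-dimensional.

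Now suppose that (ii) fails. Let $(P)$ be the property of being perfect and finitely presentable over $\K$. Then $\C$ is a positive witness, $B_-$ is a negative witness, and $(P)$ is decidable for inputs finitely presented over $\K$. So (i) fails.

Finally, if $B$ is perfect, then the counit is the only algebra homomorphism $B \to \C$. By (F3), $B$ is of Kac type, and hence so are its Hopf $*$-subalgebras. Thus any $B_-$ which is not of Kac type violates (ii), and is a negative witness for being perfect. An example finitely presented over $\Q$ is the Hopf $*$-algebra of $SU_q(2)$ with $q = 1/2$, where $S^2$ has $q^2$ as an eigenvalue \cite{Woronowicz,Timmermann}.
\end{proof}

\section{Quantum automorphism groups}\label{sec:qut}

We now prove the results on graphs. Graphs are finite, simple, undirected, and non-empty, and $A_X$ is the adjacency matrix of $X$. For a vertex-coloured graph $X$, the Hopf $*$-algebra $\Qut(X)$ is generated by the entries of a matrix $U = (U_{vv'})_{v,v' \in V(X)}$. The relations say that each row and column consists of pairwise orthogonal projections with sum $1$, that $U_{vv'} = 0$ if $v$ and $v'$ have different colours, and that $A_X U = U A_X$. The coproduct is $\Delta(U_{vv'}) = \sum_t U_{vt} \otimes U_{tv'}$. Uncoloured graphs are the case of a single colour. Colours cost nothing, by the following theorem.

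\begin{theorem}[{\cite[Theorem~D]{DRS}}]\label{thm:decolour}
From a vertex-coloured graph $Z$ one can compute a connected uncoloured graph $X$ with $\Qut(X) \cong \Qut(Z)$.
\end{theorem}

This is stated in \cite{DRS} for universal $C^*$-algebras, and the version for Hopf $*$-algebras follows from (F1).

A \emph{quantum isomorphism} $G \to G'$ of coloured graphs on a Hilbert space $\cH$ is a $V(G) \times V(G')$ matrix $W$ of projections on $\cH$, with all row and column sums equal to $1$, such that $W_{vv'} = 0$ if $v$ and $v'$ have different colours, and $A_G W = W A_{G'}$. Projections with sum $1$ on a Hilbert space are automatically orthogonal, so the representations of $\Qut(G)$ are exactly the quantum isomorphisms $G \to G$.

Given a linear system $Mx = b$ over $\Z_2$, let $G(M,b)$ be the following coloured graph from \cite{DRS}. For each column $j$ there are two vertices $(j,\pm1)$. For each row $i$ there is a vertex $(i,\alpha)$ for every $\alpha \in \{\pm1\}^{S_i}$ with $\prod_j \alpha_j = (-1)^{b_i}$. The colour of a vertex is its row or column, with rows and columns regarded as distinct colours. The edges join $(i,\alpha)$ to $(j,\alpha_j)$ for $j \in S_i$. The next lemma is essentially known \cite{Atserias,RS,DRS}, but we include a proof of the exact form that we need.

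\begin{lemma}\label{lem:qiso}
The formulas
\begin{equation}\label{eq:W}
\begin{aligned}
W_{(j,s),(j,t)} &= \tfrac12(1 + st\,T_j), \\
W_{(i,\alpha),(i,\beta)} &= \prod_{j \in S_i} \tfrac12(1 + \alpha_j\beta_j T_j)
\end{aligned}
\end{equation}
give a bijection from operator solutions $(T_j)$ of $Mx = b+b'$ on $\cH$ to quantum isomorphisms $W : G(M,b) \to G(M,b')$ on $\cH$.
\end{lemma}
\begin{proof}
For a matrix $W$ which vanishes between different colours, the adjacency relation says precisely that for all $i$ and $j \in S_i$,
\begin{equation}\label{eq:adj}
\begin{aligned}
\sum_{\beta : \beta_j = t} W_{(i,\alpha),(i,\beta)} &= W_{(j,\alpha_j),(j,t)}, \\
\sum_{\alpha : \alpha_j = s} W_{(i,\alpha),(i,\beta)} &= W_{(j,s),(j,\beta_j)}.
\end{aligned}
\end{equation}
Let $W$ be a quantum isomorphism. Its $2 \times 2$ block of colour $j$ has the form in \eqref{eq:W} for a unique self-adjoint unitary $T_j$. Fix a vertex $(i,\alpha)$. The first identity in \eqref{eq:adj} gives
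\[
T_j = \sum_\beta \alpha_j\beta_j W_{(i,\alpha),(i,\beta)} \qquad (j \in S_i).
\]
The projections on the right are orthogonal and have sum $1$. So the $T_j$, $j \in S_i$, commute, their product is $(-1)^{b_i+b'_i}$, and the second formula in \eqref{eq:W} holds.

Conversely, let $(T_j)$ be an operator solution, and fix $i$. The joint spectral projections $E_\gamma = \prod_{j \in S_i} \frac12(1+\gamma_j T_j)$, $\gamma \in \{\pm1\}^{S_i}$, have sum $1$, and vanish unless $\prod_j \gamma_j = (-1)^{b_i+b'_i}$. In any row or column of the block $(E_{\alpha\beta})_{\alpha,\beta}$, each $\gamma$ with this product occurs exactly once. Hence the rows and columns have sum $1$. Both identities in \eqref{eq:adj} reduce to $\sum_{\gamma : \gamma_j = \pm1} E_\gamma = \frac12(1 \pm T_j)$.
\end{proof}

Here is the main construction.

\begin{construction}\label{con:graph}
Let $Y_+$ and $Y_-$ be graphs, and let $L$ be a matrix over $\Z_2$. Apply Construction~\ref{con:system} to $L$ and $V = V(Y_-)$, and put $G_y = G(M,b_y)$. All the graphs $G_y$ use the same set of colours. The coloured graph $Z = Z(Y_+,Y_-,L)$ is obtained from the disjoint union
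\[
Y_+ \sqcup Y_- \sqcup \bigsqcup_{y \in V} G_y
\]
by giving one new colour to the vertices of $Y_+$ and another to the vertices of $Y_-$, and joining each $y \in V$ to all vertices of $G_y$.
\end{construction}

Because of the colours, the fundamental corepresentation of $\Qut(Z)$ is block diagonal, say $U = u^+ \oplus u^- \oplus W$, where $u^\pm$ is indexed by $V(Y_\pm)$. The block $u^\pm$ commutes with $A_{Y_\pm}$, so it defines a Hopf $*$-algebra homomorphism
\[
\iota_\pm : \Qut(Y_\pm) \to \Qut(Z).
\]
There is also a Hopf $*$-algebra homomorphism $r : \Qut(Z) \to \Qut(Y_+)$, which sends $u^+$ to the fundamental corepresentation and the other two blocks to identity matrices. It satisfies $r\iota_+ = \id$.

\begin{lemma}\label{lem:reps}
To give a representation of $\Qut(Z)$ on $\cH$ is the same as to give representations $u^+$ and $u^-$ of $\Qut(Y_+)$ and $\Qut(Y_-)$ on $\cH$, together with a quantum isomorphism $W^{yy'} : G_y \to G_{y'}$ on the subspace $u^-_{yy'}\cH$ for each pair $y,y' \in V$. Here $W^{yy'}$ is the $V(G_y) \times V(G_{y'})$ block of $W$.
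\end{lemma}
\begin{proof}
Let $U = u^+ \oplus u^- \oplus W$ be a matrix of projections on $\cH$ which vanishes between different colours. Writing out $A_Z U = U A_Z$ block by block, we get the conditions
\[
A_{Y_\pm} u^\pm = u^\pm A_{Y_\pm}, \qquad A_{G_y} W^{yy'} = W^{yy'} A_{G_{y'}},
\]
and, from the edges between $Y_-$ and the graphs $G_y$, the conditions
\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{v' \in V(G_{y'})} W_{vv'} &= u^-_{yy'} && \text{for all } v \in V(G_y), \\
\sum_{v \in V(G_y)} W_{vv'} &= u^-_{yy'} && \text{for all } v' \in V(G_{y'}).
\end{aligned}
\end{equation}
If $U$ is a representation, then \eqref{eq:sums} shows that the entries of $W^{yy'}$ are subprojections of $u^-_{yy'}$, and form a quantum isomorphism on its range. Conversely, suppose we are given the data in the statement, and extend the entries of $W^{yy'}$ by zero on $(1-u^-_{yy'})\cH$. Then all the displayed conditions hold. By \eqref{eq:sums}, the rows and columns of $W$ have the same sums as those of $u^-$, namely $1$.
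\end{proof}

\begin{lemma}\label{lem:key}
Let $Z = Z(Y_+,Y_-,L)$.
\begin{enumerate}[(a)]
\item Suppose that all representations of $\Gamma(L)$ on closed subspaces of $\cH$ are trivial. Then every representation $\sigma$ of $\Qut(Z)$ on $\cH$ satisfies $\sigma = \sigma\iota_+ r$.
\item Let $\varphi : \Gamma(L) \to Q$ be a homomorphism with $\varphi(x_1) \neq 1$. For every representation $\rho$ of $\Qut(Y_-)$ on $\cH$, there is a representation $\widetilde{\rho}$ of $\Qut(Z)$ on $\cH \otimes \ell^2(Q)$ with $\widetilde{\rho}(\iota_-(a)) = \rho(a) \otimes 1$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), describe $\sigma$ as in Lemma~\ref{lem:reps}. By Lemma~\ref{lem:qiso}, the block $W^{yy'}$ comes from an operator solution of $Mx = b_y+b_{y'}$ on $u^-_{yy'}\cH$. Lemma~\ref{lem:switch}(a) shows that $u^-_{yy'} = 0$ for $y \neq y'$, so $u^-$ is the identity matrix. It also shows that for $y = y'$, all operators in the solution are $1$. By \eqref{eq:W}, $W$ is the identity matrix as well. Thus $\sigma$ and $\sigma\iota_+ r$ agree on the generators.

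For (b), Lemmas~\ref{lem:switch}(b) and~\ref{lem:qiso} give quantum isomorphisms $R^{yy'} : G_y \to G_{y'}$ on $\ell^2(Q)$ for all $y,y' \in V$. Let $(p_{yy'})$ be the image under $\rho$ of the fundamental corepresentation of $\Qut(Y_-)$. Take $u^+$ to be the identity matrix, and set
\[
u^-_{yy'} = p_{yy'} \otimes 1, \qquad W^{yy'}_{vv'} = p_{yy'} \otimes R^{yy'}_{vv'}.
\]
Then $W^{yy'}$ is a quantum isomorphism on $p_{yy'}\cH \otimes \ell^2(Q)$, so Lemma~\ref{lem:reps} gives the required representation.
\end{proof}

\begin{proposition}\label{prop:cases}
Let $Z = Z(Y_+,Y_-,L)$.
\begin{enumerate}[(1)]
\item If $\Gamma(L)$ is trivial, then $r$ is an isomorphism.
\item If $x_1 \neq 1$ in $\Gamma(L)$, then $\iota_-$ is injective.
\item If all finite-dimensional representations of $\Gamma(L)$ are trivial, then $r$ induces an isomorphism $\Qut(Z)_\rfd \to \Qut(Y_+)_\rfd$.
\item If $x_1$ is non-trivial in a finite quotient of $\Gamma(L)$, then $\iota_-$ induces an injection $\Qut(Y_-)_\rfd \to \Qut(Z)_\rfd$.
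\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma~\ref{lem:key}(a) to a faithful representation to get $\iota_+ r = \id$. For (2), apply Lemma~\ref{lem:key}(b) with $\varphi$ the identity map and $\rho$ faithful.

For the other two parts, note that every $*$-homomorphism descends to the quotients $(\cdot)_\rfd$. In (3), Lemma~\ref{lem:key}(a) shows that $\iota_+ r$ descends to the identity, so $r$ and $\iota_+$ descend to inverse maps. In (4), suppose that $\rho(a) \neq 0$ for some finite-dimensional representation $\rho$ of $\Qut(Y_-)$. Lemma~\ref{lem:key}(b) with $Q$ finite gives a finite-dimensional $\widetilde{\rho}$ with $\widetilde{\rho}(\iota_-(a)) \neq 0$.
\end{proof}

The remaining theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_w$ be the graph obtained by applying Theorem~\ref{thm:decolour} to $Z(Y_+,Y_-,L_w)$. The map $w \mapsto X_w$ is computable. By Corollary~\ref{cor:Lw}, statements (a), (b), and (c) follow from parts (1), (2), and (3) of Proposition~\ref{prop:cases}. If $Y_+$ and $Y_-$ are witnesses for a Markov property $(P)$, then $\Qut(X_w)$ has $(P)$ if and only if $w \in \HALT$.
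\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rfd}]
Given a matrix $A$, let $X$ be the decolouring of $Z(Y_+,Y_-,\widetilde{A})$. If $x_1$ is trivial in all finite-dimensional representations of $\Gamma(A)$, then all finite-dimensional representations of $\Gamma(\widetilde{A})$ are trivial, by Theorem~\ref{thm:DS}(a) and (c). So $\Qut(X)_\rfd$ has $(P)$ by Proposition~\ref{prop:cases}(3).

Otherwise, $x_1$ is non-trivial in a finite quotient of $\Gamma(A)$, since finitely generated linear groups are residually finite \cite{Malcev}. Theorem~\ref{thm:DS}(b) and Proposition~\ref{prop:cases}(4) then show that $\Qut(X)_\rfd$ does not have $(P)$. An algorithm for $(P)$ would therefore contradict Theorem~\ref{thm:slofstra}(b).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:cqg}]
Let $B_- = \bS_n^+/I$, where $I$ is a Hopf $*$-ideal generated by finitely many polynomials over $\K$. Fix $w \notin \HALT$, let $Z = Z(K_1,K_n,L_w)$, and let $B$ be the quotient of $\Qut(Z)$ by the ideal generated by $\iota_-(I)$. This is a Hopf $*$-ideal, so $B$ is a compact quantum group finitely presented over $\K$, and $\iota_-$ induces a Hopf $*$-algebra homomorphism $B_- \to B$.

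Let $\rho$ be a representation of $\bS_n^+$ with kernel $I$, which exists by (F1). The representation $\widetilde{\rho}$ from Lemma~\ref{lem:key}(b) descends to $B$ and is faithful on $B_-$. Hence $B_- \to B$ is injective. By Lemma~\ref{lem:key}(a), every one-dimensional representation of $\Qut(Z)$ factors through $\Qut(K_1) = \C$. So $B_\ab$ has only one $*$-character, and $B_\ab = \C$ by (F1) and Gelfand duality. Thus (ii) holds.
\end{proof}

We finish with some applications. Part (a) of the next corollary is an analogue of Rice's theorem for hereditary properties.

\begin{corollary}\label{cor:examples}
Given a graph $X$ as input, each of the following problems is undecidable (RE-hard):
\begin{enumerate}[(a)]
\item Whether $\Qut(X)$ has $(P)$, for any fixed property $(P)$ which holds for some graphs, fails for others, and passes to Hopf $*$-subalgebras.
\item Whether $\Qut(X)$ is cocommutative. This problem is RE-complete.
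\item Whether $\Qut(X) \cong \Qut(Y)$, for any fixed graph $Y$.
\item Whether $\Qut(X)$ acts faithfully on $N$ points, that is, whether it is isomorphic to a quotient of $\bS_N^+$, for any fixed $N \geq 1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), any graph for which $(P)$ fails is a negative witness. Hardness in (b) is a special case, since $\Qut(K_1) = \C$ is cocommutative and $\Qut(K_3) = C(S_3)$ is not. Cocommutativity is a finite list of identities with rational coefficients in the finitely presented algebra $\Qut(X) \otimes \Qut(X)$. If they hold, then they have a derivation over $\Q$, so the problem is in RE.

In (c), take $Y_+ = Y$ and $N = |V(Y)|$, and in (d) take $Y_+ = K_1$. In both cases, $K_{N^2+3}$ is a negative witness by Theorem~\ref{thm:small}.
\end{proof}

Parts (c) and (d) also go beyond what cocommutative witnesses can give. Let $H$ be a finitely presented group containing all finitely presented groups \cite{Higman}. It embeds in a solution group \cite[Theorem~3.1]{Slofstra-Tsirelson}, whose group algebra is $\Qut(Y_0)$ for some graph $Y_0$ \cite[Corollary~5.5]{DRS}. Every cocommutative $\Qut(Y)$ is the group algebra of a finitely presented group \cite[Corollary~3.2]{DS}, and so embeds in $\Qut(Y_0)$. Thus $Y_0$ is a negative witness for every property covered by \cite[Theorem~1.1]{DS}. Moreover, (c) with $Y = Y_0$ and (d) with $N \geq |V(Y_0)|$ have no cocommutative negative witness.

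Finally, taking $Y_+ = K_1$ and $w \notin \HALT$ in Theorem~\ref{thm:main} gives an embedding theorem which does not mention computability.

\begin{corollary}
For every graph $Y$, there is a connected asymmetric graph $X$ such that $\Qut(Y)$ is a Hopf $*$-subalgebra of $\Qut(X)$, and all finite-dimensional representations of $\Qut(X)$ are trivial.
\end{corollary}

We do not know whether every quantum permutation group defined by finitely many rational relations is a Hopf $*$-subalgebra of some $\Qut(X)$.

\end{document}
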